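\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{problem}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Promotion on staircases and shifted double staircases]{Promotion and evacuation on standard Young tableaux of staircase and shifted double staircase shape}
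\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pon and Wang embedded the standard Young tableaux of a staircase into those of a rectangle, compatibly with promotion and evacuation, in the hope of obtaining a cyclic sieving phenomenon. We give an embedding with the same compatibility whose target is a variety of function spaces and whose image is exactly one fibre of a Wronski map. It exists for staircases and also for all shifted double staircases $(n,\ldots,1)+(k,\ldots,1)$. We deduce that promotion on each of these shapes exhibits cyclic sieving with respect to a product formula, as conjectured by Hopkins.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a cyclic group $\langle a\rangle$ of order $m$ acts on a finite set $X$, and put $\zeta=e^{2\pi\I/m}$. Following Reiner, Stanton and White \cite{rsw}, a polynomial $X(q)$ is a \textbf{CSP polynomial} for the action, and the action exhibits the \textbf{cyclic sieving phenomenon} (CSP), if $a^j$ has exactly $X(\zeta^j)$ fixed points for every $j$. A CSP polynomial in product form therefore counts every symmetry class by a product.

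Promotion $\partial$ on standard tableaux is known to have small order for four families of shapes \cite{haiman,stanley}: rectangles, shifted trapezoids, the staircases $sc_k=(k,k-1,\ldots,1)$, and the shifted double staircases
\[ ds_{n,k}=(n,n-1,\ldots,1)+(k,k-1,\ldots,1),\qquad 0\le k\le n. \]
Rhoades \cite{rhoades} proved a CSP for rectangles. It passes to trapezoids through a bijection of Haiman \cite{mixed}; see \cite{ps} for the square. Stanley \cite{stanley} asked whether Rhoades' theorem extends to other shapes. With that question in mind, Pon and Wang \cite{pw} constructed an embedding $\iota:SYT(sc_k)\hookrightarrow SYT(k^{k+1})$ that commutes with promotion and evacuation. Their embedding does not determine the cycle structure, and they left open the staircase case of the following problem.

\begin{problem}\label{problem}
Find a counting formula whose $q$-analogue is a CSP polynomial for promotion on $SYT(sc_k)$, and likewise on $SYT(ds_{n,k})$.
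\end{problem}

We solve this problem. Let $M$ be the number of boxes. We prove that
\begin{equation}\label{eq:U}
X_{sc_k}(q)=\frac{\prod_{r=1}^{M}(1-q^{2r})}{\prod_{1\le i\le j\le k}(1-q^{i+j})}
\end{equation}
is a CSP polynomial for the action of $\mathbb{Z}/2M$ by promotion on $SYT(sc_k)$, and that
\begin{equation}\label{eq:S}
X_{ds_{n,k}}(q)=\frac{\prod_{r=1}^{M}(1-q^{r})}{\prod_{0\le i<j\le n}(1-q^{i+j})\prod_{1\le i\le j\le k}(1-q^{i+j})}
\end{equation}
is one for the action of $\mathbb{Z}/M$ on $SYT(ds_{n,k})$. These are the polynomials conjectured by Hopkins \cite{hopkins}. The proof replaces $\iota$ by an embedding $\jmath$ into a variety $Z$, under which promotion and evacuation become a rotation and a reflection of a circle. The image of $\jmath$ is a whole fibre of a finite map, so its fixed points can be counted.

The closest earlier work is Purbhoo's. He realized promotion on rectangles as the rotation of a Wronski fibre \cite{ribbon}. In \cite{marvellous} he constructed the variety that we use for $sc_k$, and he equated the numbers of fixed points on $sc_k$ and on $ds_{n,0}$ with numbers of symmetric ribbon tableaux. For these two shapes the geometry is his, and we only draw the product formula from it. A 2014 CSP of Schank, Sekheri and Djermane, cited in \cite{pierson}, concerns $ds_{n,0}$ to our knowledge; we have not been able to consult it. The shapes $ds_{n,n-1}$ and $ds_{n,n}$ are trapezoids. For all the remaining shapes, $ds_{n,k}$ with $1\le k\le n-2$, we know of no earlier determination of the cycle structure and of no geometric model. They require the two main new ingredients of this paper: a variety of spaces of functions containing logarithms, and a reality theorem for it in the style of Mukhin, Tarasov and Varchenko \cite{mtv1}. The recent CSP of Hopkins, Kim and Pfannerer \cite{hkp} is for a different action, on staircase plane partitions of height two.

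Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:embedding} we construct $\jmath$ and prove Theorems~\ref{thm:promotion} and~\ref{thm:evacuation}, which describe its image and its behaviour under promotion and evacuation. Section~\ref{sec:csp} contains the CSP, Theorem~\ref{thm:csp}, and the resulting fixed point counts. Section~\ref{sec:comments} lists what remains open. The reality theorem is proved in the appendix.

\section{Definitions and Preliminaries}\label{sec:prelim}

We take jeu de taquin, ordinary and shifted, as known. For a shifted shape, $SYT(\lambda)$ denotes the set of standard shifted tableaux.

\subsection{Basic definitions}
We treat two cases in parallel, with the following notation.
\[
\begin{array}{c|c|c|c|c}
\text{case}&\lambda&M=|\lambda|&N&\gamma\\ \hline
\text{(U)}&sc_k,\ k\ge2&\binom{k+1}{2}&k&1\\[3pt]
\text{(S)}&ds_{n,k},\ n\ge1,\ 0\le k\le n&\binom{n+1}{2}+\binom{k+1}{2}&n+k&2
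\end{array}
\]
Let $\cA=\{2r/\gamma:1\le r\le M\}$, and let $\cB$ be the multiset of exponents in the denominator of \eqref{eq:U} or \eqref{eq:S}. Both have $M$ elements, and
\[ X_\lambda(q)=\prod_{a\in\cA}(1-q^a)\Big/\prod_{b\in\cB}(1-q^b). \]

\begin{definition}\label{def:promotion}
For $T\in SYT(\lambda)$, let $\sh_{[a,b]}(T)$ be the rectification shape of the subtableau with entries $a,\ldots,b$. \textbf{Dual-promotion} $\partial^*$ and \textbf{dual-evacuation} $\epsilon^*$ are the permutations of $SYT(\lambda)$ given by
\[ \sh_{[1,j]}(\partial^*T)=\sh_{[2,j+1]}(T),\qquad \sh_{[1,j]}(\epsilon^*T)=\sh_{[M+1-j,M]}(T)\qquad(1\le j<M). \]
\textbf{Promotion} is $\partial=(\partial^*)^{-1}$, and \textbf{evacuation} is $\epsilon=\partial^M\circ\epsilon^*$.
\end{definition}

These are the conventions of \cite{pw}. The formula for $\epsilon$ is Sch\"utzenberger's identity; see \cite{stanley}.

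We work with entire functions of $t$, and write
\[ z=e^{\I t},\qquad \log z=\I t,\qquad \theta=-\I\,\frac{d}{dt}=z\frac{d}{dz}. \]
If $x$ is a space of functions, $x[g(t)]$ denotes $\{f(g(t)):f\in x\}$. We call $x$ \textbf{real} if it is stable under $f\mapsto\bar f$, where $\bar f(t)=\overline{f(\bar t)}$. The \textbf{Wronskian} of a space with basis $f_1,\ldots,f_N$ is $\Wr(x)=\det(\theta^{i-1}f_j)$, taken up to a nonzero scalar.

\begin{definition}
For $h\in\C$ put $K_m(s)=\prod_{j=1}^m(s^2-j^2h^2)$, and
\[ L=K_k\ \text{ in case (U)},\qquad L=sK_nK_k\ \text{ in case (S)}. \]
Let $D=\deg L$ and $W_h=\ker L(\theta)$. For polynomials $p,q$ of degree less than $D$, define
\[ f_p(t)=\frac1{2\pi\I}\oint\frac{p(s)e^{\I st}}{L(s)}\,ds,\qquad \langle f_p,f_q\rangle=\frac1{2\pi\I}\oint\frac{p(s)q(-s)}{L(s)}\,ds, \]
integrating over a large circle. Let $F_r(t_0)\subset W_h$ consist of the functions vanishing at $t_0$ to order at least $D-r$.
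\end{definition}

The map $p\mapsto f_p$ identifies $W_h$ with $\C[s]/(L)$, and $\theta$ with multiplication by $s$. We use it to identify every $W_h$ with $\C^D$. The Taylor coefficients of $f_p$ at $0$ are polynomials in $h$, and $F_r(0)=\{f_p:\deg p<r\}$.

The form is nondegenerate. It is skew in case (U) and symmetric in case (S). The operator $\theta$ is skew-adjoint, so the form is invariant under translations of $t$. A degree count at $t_0=0$ then gives
\begin{equation}\label{eq:perp}
F_r(t_0)^\perp=F_{D-r}(t_0).
\end{equation}
For $h\neq0$, the rescaling $f(t)\mapsto f(ht)$ maps $W_1$ onto $W_h$ and multiplies the form by a constant. The space $W_0$ consists of the polynomials in $t$ of degree less than $D$.

\begin{definition}
Let $x\subset W_h$ have dimension $N$, and in case (S) let it be isotropic. Let $o_1>\cdots>o_N$ be the orders of vanishing at $t_0$ of its nonzero elements. The \textbf{shape of $x$ at $t_0$} is the partition $(o_r-N+r)_r$ in case (U). In case (S) it is the strict partition formed by the positive numbers among the $o_r-N$.

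For $h=0$, the \textbf{degree shape} is defined in the same way from the degrees of the elements of $x$. Let $\Omega_\lambda$ be the set of $x\subset W_0$ of degree shape $\lambda$. It is a Schubert cell, isomorphic to $\C^M$.
\end{definition}

\subsection{Basic facts}

\begin{fact}\label{fact:count}
$X_\lambda(1)=|SYT(\lambda)|$.
\end{fact}

This follows by taking leading coefficients in the product formulas for the order polynomials of $\lambda$, due to Proctor \cite{proctor} in case (U) and to Hopkins and Lai \cite{hl} in case (S).

\begin{fact}\label{fact:finite}
For any finite-dimensional space $W$ of entire functions, $x\mapsto\Wr(x)$ is a finite morphism from $\Gr(N,W)$ to a projective space.
\end{fact}

Indeed, the Wronskian is linear in the Pl\"ucker coordinates and is never the zero function; compare \cite{eh}.

\begin{fact}\label{fact:order}
If $x$ has shape $\mu$ at $t_0$, then $\Wr(x)$ vanishes there to order $\gamma|\mu|$. If $x\subset W_0$ has degree shape $\mu$, then $\deg\Wr(x)=\gamma|\mu|$. The shape at $t_0$ is upper semicontinuous in $(h,t_0,x)$ with respect to containment.
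\end{fact}

The order of vanishing is $\sum_ro_r-\binom N2$, and similarly for degrees. In case (S), functions of orders $a$ and $2N-a$ pair nontrivially by \eqref{eq:perp}. So the $o_r$ omit $N$ and include exactly one of $N\pm j$ for each $1\le j\le N$, which gives the factor $2$. Semicontinuity holds because it holds for each $\dim(x\cap F_r(t_0))$.

\begin{fact}\label{fact:purbhoo}
For $T\in SYT(\lambda)$ there are points $y_T(\bt)\in\Omega_\lambda$, depending continuously on real $\bt=(t_1\le\cdots\le t_M)$, with the following properties.
\begin{enumerate}
\item If the $t_a$ are distinct, $T\mapsto y_T(\bt)$ is a bijection onto the set of points of $\Omega_\lambda$ with Wronskian $\prod_a(t-t_a)^\gamma$.
\item If $t_a=\cdots=t_b$ is a maximal run of equal entries, the shape of $y_T(\bt)$ at $t_a$ is $\sh_{[a,b]}(T)$.
\end{enumerate}
\end{fact}

This is due to Purbhoo, building on Eremenko--Gabrielov and Mukhin--Tarasov--Varchenko. It is \cite[Theorems 1, 4 and 11]{shifted}, with all roots other than the $t_a$ placed at $\infty$. In case (S) our form on $W_0$ is a scalar multiple of the one used there.

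\begin{fact}\label{fact:mtv}
Let $x$ be an $N$-dimensional space of polynomials in $z$, with orders of vanishing $\mu_r+N-r$ at $z=0$ and with degrees $\nu_r+N-r$, for partitions $\mu,\nu$. Suppose that the nonzero roots $z_1,\ldots,z_\ell$ of its Wronskian are simple, and put $z_0=0$. Let
\[ (d/dz)^N+\beta_1(d/dz)^{N-1}+\beta_2(d/dz)^{N-2}+\cdots \]
be the operator with kernel $x$. Let $V(\mu)$ be the irreducible $\mathfrak{gl}_N$-module of highest weight $\mu$. Number the factors of $V(\mu)\otimes(\C^N)^{\otimes\ell}$ from $0$ to $\ell$, and put $s_{ab}=\sum_{i,j}e_{ij}^{(a)}e_{ji}^{(b)}$. Then this module has a nonzero highest weight vector $v$ of weight $\nu$ such that
\[ \sum_{b\ne a}\frac{s_{ab}}{z_a-z_b}\,v=-\bigl(\Res_{z_a}\beta_2+\CT_{z_a}\beta_1\bigr)v\qquad(1\le a\le\ell). \]
Here $\CT_{z_a}$ is the constant term of the Laurent expansion at $z_a$.
\end{fact}

This is the part concerning $\beta_1,\beta_2$ of the correspondence between spaces of polynomials and eigenvectors of the Bethe algebra, proved by Mukhin, Tarasov and Varchenko \cite[Sections 5 and 6]{mtv2}.

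\begin{fact}\label{fact:bb}
Let $\C^*$ act on a smooth projective variety, with a fixed point at which the tangent weights are all positive or all negative. The points that flow to it form an open set, equivariantly isomorphic to the tangent space.
\end{fact}

\begin{fact}\label{fact:open}
A holomorphic map from a reduced complex space of pure dimension $m$ to an $m$-dimensional manifold is open near any point that is isolated in its fibre.
\end{fact}

The first of these is Bia{\l}ynicki-Birula's theorem \cite{bb}, and the second is the open mapping theorem \cite{gr}.

\section{The embedding of $SYT(\lambda)$ into a variety of function spaces}\label{sec:embedding}

\subsection{The variety}
In this subsection $h=1$. In case (U), the space $W_1$ has basis $z^j$ for $1\le|j|\le k$. We put
\[ \omega(f,g)=\langle f(t+\pi),g(t)\rangle. \]
In case (S), the space $W_1$ has basis
\[ z^j\quad(|j|\le n),\qquad z^j\log z\quad(1\le|j|\le k). \]
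Let $J$ be the nilpotent part of $\theta$, so that $J(z^j\log z)=z^j$ and $J(z^j)=0$. It is skew-adjoint, and we put
\[ \omega(f,g)=\langle Jf,g\rangle. \]
Since $J^2=0$, the image $E$ of $J$ is isotropic for $\langle\,,\rangle$. It has dimension $2k$ and carries the symplectic form $(Jf,Jg)\mapsto\omega(f,g)$.

\begin{definition}
In case (U), let $Z$ be the set of $k$-dimensional subspaces of $W_1$ on which $\omega$ vanishes. In case (S), let $Z$ be the set of $N$-dimensional isotropic subspaces of $W_1$ that contain a Lagrangian subspace of $E$.
\end{definition}

In case (U) this is Purbhoo's Lagrangian Grassmannian \cite{marvellous}, after multiplication by $z^k$. In case (S), suppose that $x\in Z$ contains the Lagrangian $y\subset E$. A function $f$ lies in $y^\perp$ exactly when $Jf$ is symplectically orthogonal to $y$, that is, when $Jf\in y$. As $x\subset y^\perp$, we get
\begin{equation}\label{eq:J}
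Jx\subset y\subset x.
\end{equation}
Thus in both cases $\omega$ vanishes on every $x\in Z$. Translations of $t$ preserve the forms, and $t\mapsto-t$ preserves them up to sign, so these substitutions preserve $Z$.

\begin{lemma}\label{lem:bound}
The shape at $0$ of any $x\in Z$ is contained in $\lambda$.
\end{lemma}

\begin{proof}
Computing residues, $\omega(f_p,f_q)$ equals
\[ \sum_{1\le|j|\le k}\frac{(-1)^jp(j)q(-j)}{K_k'(j)}\ \text{ in case (U)},\qquad \sum_{1\le|j|\le k}\frac{p(j)q(-j)}{jK_n'(j)K_k'(j)}\ \text{ in case (S)}. \]
The polynomial $K_m'$ is odd, and $K_m'(j)$ has sign $(-1)^{m-j}$ for $1\le j\le m$. Write $p=p_0(s^2)+sp_1(s^2)$, and similarly for $q$. Combining the terms $\pm j$ gives, in both cases,
\[ \omega(f_p,f_q)=\pm\sum_{j=1}^k\alpha_j\,(p_1q_0-p_0q_1)(j^2)\qquad\text{with all }\alpha_j>0. \]
For $r\le k$ the matrix $(\sum_j\alpha_jj^{2a+2b})_{0\le a,b<r}$ is positive definite. So $\omega$ is nondegenerate on $F_{2r}(0)$, and $\dim(x\cap F_{2r}(0))\le r$. This says that $o_{r+1}<D-2r$.

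In case (U), part $r+1$ of the shape is therefore at most $k-r$. In case (S) it is at most $n+k-2r=\lambda_{r+1}$ for $0\le r\le k$. The later parts are then bounded by those of $\lambda$ because the shape is strict.
\end{proof}

Give $z^j$ and $z^j\log z$ the weight $j$, and let $u\in\C^*$ act on weight $j$ by $u^j$. By \eqref{eq:J}, translating $t$ by $c$ acts on $Z$ as $u=e^{\I c}$. A function on $Z$ has \textbf{degree} $r$ if composing it with $u$ multiplies it by $u^{-r}$. Let $W_+$ be the span of the basis vectors of positive weight. Let $Z^\circ$ be the set of $x\in Z$ that project isomorphically onto $W_+$ along the other basis vectors.

\begin{lemma}\label{lem:cell}
The variety $Z$ is irreducible, and $\C[Z^\circ]$ is a polynomial ring on $M$ generators whose degrees form the multiset $\cB$.
\end{lemma}

\begin{proof}
In case (U), $Z$ is the Lagrangian Grassmannian of a space with weights $\pm1,\ldots,\pm k$. Its tangent space at $W_+$ is $\operatorname{Sym}^2W_+^*$, which gives the degrees $i+j$ with $1\le i\le j\le k$. The points that flow to $W_+$ as $u\to\infty$ are those of $Z^\circ$, so Fact~\ref{fact:bb} applies.

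In case (S), let $\tilde Z$ be the variety of pairs $(y,x)$ as in \eqref{eq:J}. It is a bundle over the Lagrangian Grassmannian of $E$. The fibre over $y$ is the variety of maximal isotropic subspaces of the $(2n+1)$-dimensional space $y^\perp/y$. Hence $\tilde Z$ is smooth, projective and irreducible, and it maps onto $Z$.

Put $E_+=E\cap W_+$. At the fixed point $(E_+,W_+)$, the base contributes the same degrees as in case (U). The space $E_+^\perp/E_+$ has weights $-n,\ldots,n$, each once, so the fibre contributes the degrees $i+j$ with $0\le i<j\le n$. If $x\in Z^\circ$, then $y$ projects isomorphically onto $E_+$, so $y$ is the preimage of $E_+$ under the projection $x\to W_+$. The set of pairs flowing to $(E_+,W_+)$ is therefore isomorphic to $Z^\circ$, and Fact~\ref{fact:bb} applies again.
\end{proof}

\begin{lemma}\label{lem:wronski}
For $x\in Z$, the function $\Wr(x)$ is a linear combination of $z^{-M},\ldots,z^M$, and $z^M$ occurs exactly when $x\in Z^\circ$. On $Z^\circ$,
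\[ \Wr(x)=z^M\Bigl(1+\sum_{r=1}^M\phi_r(x)z^{-2r/\gamma}\Bigr)^{\gamma} \]
for regular functions $\phi_r$ of degree $2r/\gamma$. The map $\phi=(\phi_1,\ldots,\phi_M):Z^\circ\to\C^M$ is finite. Moreover, $\C[Z^\circ]$ has a homogeneous basis over $\C[\phi_1,\ldots,\phi_M]$ whose degrees have generating function $X_\lambda(q)$.
\end{lemma}

\begin{proof}
Expand $\Wr(x)$ in Pl\"ucker coordinates. A set of $N$ basis vectors of total weight $m$ contributes $z^m$ times a polynomial in $\log z$. Here $|m|\le M$, and $m=M$ only for the basis of $W_+$, whose Wronskian is a nonzero multiple of $z^M$. Translation by $2\pi$ acts unipotently on $x$, so $\Wr(x)$ is periodic and the logarithms cancel. This proves the first sentence.

For $x\in Z^\circ$ we may thus normalize $z^M\Wr(x)$ to be a monic polynomial in $z$ of degree $2M$. In case (S), its nonzero roots have even multiplicity by Fact~\ref{fact:order}. So it is the square of a monic polynomial, whose coefficients are polynomials in its own.

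In case (U), \eqref{eq:perp} shows that $F_r(t_0)$ and $F_{2k-r}(t_0-\pi)$ are $\omega$-orthogonal complements. Since $x$ is Lagrangian,
\[ \dim\bigl(x\cap F_{2k-r}(t_0-\pi)\bigr)=\dim\bigl(x\cap F_r(t_0)\bigr)+k-r. \]
Summing over $1\le r\le2k-1$ shows that $\sum_ro_r$ is the same at $t_0$ and at $t_0-\pi$. The roots of our polynomial are therefore symmetric under $z\mapsto-z$, and it is even.

The degrees of the $\phi_r$ are read off by translating $t$, and $\phi$ is finite by Fact~\ref{fact:finite}. So the $\phi_r$ form a homogeneous system of parameters in a polynomial ring, which is consequently free over them. Dividing Hilbert series gives $X_\lambda(q)$.
\end{proof}

In particular $\phi$ has degree $|SYT(\lambda)|$, by Fact~\ref{fact:count}. Put
\[ P_{h,\bt}(t)=\prod_{a=1}^M\frac{\sin(h(t-t_a)/\gamma)}{h/\gamma},\qquad P_{0,\bt}(t)=\prod_{a=1}^M(t-t_a), \]
and let
\[ \mathcal C=\{\bt\in\R^M:t_1<\cdots<t_M<t_1+\gamma\pi\}. \]
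Up to a scalar, $P_{1,\bt}^\gamma=z^M\prod_a(1-e^{2\I t_a/\gamma}z^{-2/\gamma})^\gamma$. Thus each $\bt\in\mathcal C$ determines a point in the target of $\phi$, and the $t_a$ are local holomorphic coordinates near it. The proof of the next lemma uses different methods and is given in the appendix.

\begin{lemma}\label{lem:real}
If $x\in Z$ has Wronskian $P_{1,\bt}^\gamma$ with $\bt\in\mathcal C$, then $x$ is real.
\end{lemma}

Maps with only real points over real points are unramified there; see Kummer and Shamovich \cite{ks}. We include the short argument in our situation.

\begin{prop}\label{prop:reduced}
For $\bt\in\mathcal C$, the fibre of $\phi$ over $\bt$ is reduced. It therefore has exactly $|SYT(\lambda)|$ points.
\end{prop}

\begin{proof}
Let $x$ be in the fibre and let $v\in\R^M$ be nonzero. The preimage of the line $\bt+\C v$ is a curve through $x$ on which $\phi$ is finite. So there are $m\ge1$ and a holomorphic arc $x(\sigma)$ in $Z^\circ$, with $x(0)=x$, lying over $\bt+\sigma^mv$.

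Use an affine chart of $\Gr(N,W_1)$ defined by a real basis of $W_1$, and expand $x(\sigma)=\sum_rx_r\sigma^r$. By Lemma~\ref{lem:real}, $x(\sigma)$ is real whenever $\sigma^m$ is real and small. Hence both $x_r$ and $e^{\pi\I r/m}x_r$ are real, and $x_r=0$ unless $m$ divides $r$. The arc is therefore holomorphic in $\sigma^m$, so $v$ lies in the image of the differential of $\phi$ at $x$. Since $v$ was arbitrary, this differential is invertible.
\end{proof}

\subsection{Labelling the fibres by tableaux}
We obtain labels from Fact~\ref{fact:purbhoo} by letting $h$ tend to $0$. Let $\cZ$ be the closure in $\C\times\Gr(N,\C^D)$ of
\[ \{(h,x[ht]):h\ne0,\ x\in Z\}. \]
It is irreducible of dimension $M+1$, and in case (S) all its spaces are isotropic. Let $U_h$ be the kernel of $\prod_{r=0}^M(\theta-(2r-M)h/\gamma)$. We identify $U_h$ with $\C^{M+1}$ by taking $M$-jets at $0$. Note that $P_{h,\bt}\in U_h$.

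\begin{lemma}\label{lem:family}
For $(h,x)\in\cZ$ we have $\Wr(x)=P^\gamma$ for a unique $[P]\in\PP(U_h)$. The map $\Phi:(h,x)\mapsto(h,[P])$ from $\cZ$ to $\C\times\PP^M$ is finite, surjective and open. The spaces $x$ with $(0,x)\in\cZ$ and $\deg P=M$ are exactly the points of $\Omega_\lambda$.
\end{lemma}

\begin{proof}
The operator $\prod_{|j|\le M}(\theta-jh)$ annihilates $\Wr(x)$. This holds for $h\ne0$ by Lemma~\ref{lem:wronski}, and for $h=0$ by continuity. So $\Wr(x)$ is determined by its $2M$-jet at $0$, and we get a proper morphism $\cZ\to\C\times\PP^{2M}$. It is finite by Fact~\ref{fact:finite}.

The map $(h,[P])\mapsto(h,[P^\gamma])$ is a proper injective immersion, hence a closed embedding of $\C\times\PP^M$ in $\C\times\PP^{2M}$. By Lemma~\ref{lem:wronski}, its image contains the image of a dense subset of $\cZ$, and so that of $\cZ$. Thus $\Phi$ is a finite morphism. It is surjective by dimension and open by Fact~\ref{fact:open}.

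Suppose that $(0,x)\in\cZ$ and $\deg P=M$. Then the degree shape $\mu$ of $x$ has size $M$. Let $x_\infty=\lim_{c\to\infty}x[ct]$ be the span of the leading monomials of $x$. As $\cZ$ is closed and stable under rescaling $t$, it contains $(0,x_\infty)$. The space $x_\infty$ has Wronskian $t^{\gamma M}$ and shape $\mu$ at $0$.

Since $\Phi$ is open, $(0,x_\infty)$ is a limit of points lying over $(h,P_{h,\mathbf 0})$ with $h\ne0$. At $0$ these have a shape of size $M$, which must be $\lambda$ by Lemma~\ref{lem:bound}. Semicontinuity gives $\mu\supset\lambda$, so $\mu=\lambda$.

The spaces in question thus form a closed subset of $\Omega_\lambda$. It has dimension $M$ because $\Phi$ is surjective, so it is all of $\Omega_\lambda$.
\end{proof}

Let
\[ \Delta=\{(h,\bt)\in[0,1]\times\R^M:\ t_1\le\cdots\le t_M,\ h(t_M-t_1)<\gamma\pi\}, \]
and let $\Delta^\circ$ be the part where the $t_a$ are distinct. By the fibre over $(h,\bt)$ we mean $\Phi^{-1}(h,[P_{h,\bt}])$.

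\begin{prop}\label{prop:labels}
For $T\in SYT(\lambda)$ there are points $x_T(h,\bt)$ in the fibre over $(h,\bt)$, continuous on $\Delta$, with the following properties.
\begin{enumerate}
\item Over each point of $\Delta^\circ$, the map $T\mapsto x_T(h,\bt)$ is a bijection onto the fibre.
\item If $t_a=\cdots=t_b$ is a maximal run, the shape of $x_T(h,\bt)$ at $t_a$ is $\sh_{[a,b]}(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
Every fibre over $\Delta^\circ$ has $|SYT(\lambda)|$ points. For $h>0$ this follows from Proposition~\ref{prop:reduced} applied to $h\bt$. For $h=0$ it follows from Lemma~\ref{lem:family} and Fact~\ref{fact:purbhoo}.

Choose disjoint neighbourhoods of the points of one such fibre. Since $\Phi$ is open, each of them meets every nearby fibre over $\Delta^\circ$, and by the count it does so exactly once. So the fibres form a covering of $\Delta^\circ$. Decreasing $h$ retracts $\Delta^\circ$ onto a convex set, so the covering is trivial. Let $x_T$ be the sheet with $x_T(0,\bt)=y_T(\bt)$. This gives (1).

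Each point of $\Delta$ has arbitrarily small neighbourhoods whose intersection with $\Delta^\circ$ is connected. As $\Phi$ is proper with finite fibres, $x_T$ has a limit at that point. So $x_T$ extends continuously to $\Delta$, and it agrees with $y_T$ at $h=0$.

The subset of $\Delta$ on which $t_a=\cdots=t_b$ is a maximal run is connected and contains points with $h=0$. On it, the shape of $x_T$ at $t_a$ is upper semicontinuous and has constant size $b-a+1$. The shape is therefore constant, and (2) follows from Fact~\ref{fact:purbhoo}.
\end{proof}

\begin{definition}
Put $c=\gamma\pi/M$ and $\bt^*=(c,2c,\ldots,Mc)$. Define $\jmath:SYT(\lambda)\to Z$ by $\jmath(T)=x_T(1,\bt^*)$.
\end{definition}

We can now prove the first of the two main properties of $\jmath$.

\begin{theorem}\label{thm:promotion}
The map $\jmath$ is a bijection from $SYT(\lambda)$ onto the reduced fibre
\[ \phi^{-1}(0,\ldots,0,-1)=\bigl\{x\in Z:\Wr(x)=z^M(1-z^{-2M/\gamma})^\gamma\bigr\}, \]
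and $\jmath(\partial T)=\jmath(T)[t-c]$ for every $T$.
\end{theorem}

\begin{proof}
The first assertion is Propositions~\ref{prop:reduced} and~\ref{prop:labels} at $\bt^*$. For the second, consider the homeomorphism of $\mathcal C$ given by
\[ \bt\mapsto\bt'=(t_2-c,\ldots,t_M-c,\ t_1+\gamma\pi-c). \]
It fixes $\bt^*$. The space $x_T(1,\bt)[t+c]$ lies in the fibre over $(1,\bt')$. Since $\mathcal C$ is connected, there is a single tableau $T'$ such that
\[ x_T(1,\bt)[t+c]=x_{T'}(1,\bt')\qquad\text{for all }\bt\in\mathcal C. \]
Fix $1\le j<M$, and let $t_2,\ldots,t_{j+1}$ merge while the other inequalities defining $\mathcal C$ stay strict. Both $(1,\bt)$ and $(1,\bt')$ remain in $\Delta$. Comparing shapes at the merged point gives $\sh_{[1,j]}(T')=\sh_{[2,j+1]}(T)$. Hence $T'=\partial^*T$, and $\jmath(\partial^*T)=\jmath(T)[t+c]$.
\end{proof}

Translation by $2\pi$ acts trivially on $Z$. So we recover the theorem of Edelman--Greene and Haiman that $\partial^{2M/\gamma}$ is the identity; see \cite{haiman}.

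\begin{theorem}\label{thm:evacuation}
For every $T\in SYT(\lambda)$ we have $\jmath(\epsilon T)=\jmath(T)[c-t]$.
\end{theorem}

\begin{proof}
Repeat the previous argument with the substitution $t\mapsto(M+1)c-t$ and with $t'_a=(M+1)c-t_{M+1-a}$. Merging the last $j$ roots gives $\sh_{[1,j]}(T')=\sh_{[M+1-j,M]}(T)$. Thus $\jmath(\epsilon^*T)=\jmath(T)[(M+1)c-t]$. Finally $\epsilon=\partial^M\epsilon^*=\partial^{-M}\epsilon^*$, and Theorem~\ref{thm:promotion} gives the result.
\end{proof}

\begin{example}
For $\lambda=sc_2$, the image of $\jmath$ consists of the two spaces spanned by
\[ z+\alpha z^{-2},\qquad z^2+2\alpha z^{-1}\qquad(\alpha^2=-\tfrac12). \]
For $\lambda=ds_{2,1}=(3,1)$, it consists of the two spaces spanned by
\[ z+\alpha z^{-1},\qquad (z+\alpha z^{-1})\log z+\tfrac43\alpha z^{-1},\qquad z^2+6\alpha+z^{-2}\qquad(\alpha=\pm1). \]
In each case, translation by $c$ changes the sign of $\alpha$.
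\end{example}

\section{Cyclic sieving}\label{sec:csp}

Because the image of $\jmath$ is a whole reduced fibre, fixed points can be counted by a trace. The argument is the one familiar from Springer's theory of regular elements, as used in \cite{rsw}.

\begin{theorem}\label{thm:csp}
Let $\lambda$ be a staircase or a shifted double staircase. Then $X_\lambda(q)$ is a polynomial with nonnegative integer coefficients, and it is a CSP polynomial for the action of $\mathbb{Z}/(2M/\gamma)$ on $SYT(\lambda)$ by promotion.
\end{theorem}

\begin{proof}
The first assertion is part of Lemma~\ref{lem:wronski}. Put $\zeta=e^{\I c}$, a primitive root of unity of order $2M/\gamma$. By Theorem~\ref{thm:promotion},
\[ A=\C[Z^\circ]/(\phi_1,\ldots,\phi_{M-1},\phi_M+1) \]
is the algebra of all functions on $\jmath(SYT(\lambda))$, and $\partial$ acts on that set as $\zeta^{-1}\in\C^*$. The trace on $A$ of composition with $\partial^j$ is therefore the number of tableaux fixed by $\partial^j$.

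On the other hand, the homogeneous basis of Lemma~\ref{lem:wronski} descends to a vector space basis of $A$. Composition with $\partial^j$ multiplies a basis element of degree $r$ by $\zeta^{jr}$. So the trace equals $X_\lambda(\zeta^j)$.
\end{proof}

\begin{corollary}\label{cor:count}
Let $d$ divide $2M/\gamma$. If the multisets $\cA$ and $\cB$ agree modulo $d$, then $\partial^{2M/(\gamma d)}$ has
\[ \prod_{a\in\cA,\ d\mid a}a\ \Big/\prod_{b\in\cB,\ d\mid b}b \]
fixed points. Otherwise it has none.
\end{corollary}

\begin{proof}
If the multisets agree, pair congruent exponents in $X_\lambda(q)$ and let $q$ tend to a primitive $d$-th root of unity $\xi$. Conversely, suppose that $T$ is fixed. The differential of $\phi$ at $\jmath(T)$ is an isomorphism commuting with $\xi^{-1}\in\C^*$. The eigenvalues of that element are the $\xi^b$ on the source and the $\xi^a$ on the target, so the multisets agree.
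\end{proof}

\begin{corollary}\label{cor:staircase}
Let $k\ge2$ and let $d$ divide $k(k+1)$. Then $\partial^{k(k+1)/d}$ has a fixed point in $SYT(sc_k)$ if and only if $d$ is odd and divides $k$ or $k+1$. In that case the number of fixed points is
\[ 2^{M/d}\,(M/d)!\prod_{\substack{1\le i\le j\le k\\ d\mid i+j}}\frac{d}{i+j}. \]
\end{corollary}

\begin{proof}
For even $d$ the multisets differ, since $\cB$ contains $3$ while $\cA$ consists of even numbers. For odd $d$, the set $\cA$ is equidistributed modulo $d$. The multiset $\cB$ is equidistributed exactly when
\[ \sum_{b\in\cB}q^b=\frac{q^2(1-q^k)(1-q^{k+1})}{(1-q)(1-q^2)} \]
vanishes at every $d$-th root of unity other than $1$. This happens exactly when $d$ divides $k$ or $k+1$.
\end{proof}

Pon and Wang \cite{pw} showed that a cycle length on $SYT(sc_k)$ divides $2M$ but not $M$, and asked how far this condition is from being sufficient. Corollary~\ref{cor:staircase} gives a further restriction. For instance, their condition allows length $6$ when $k=9$, but $d=15$ divides neither $9$ nor $10$.

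\begin{example}
On the $292864$ tableaux of shape $sc_5$, the powers $\partial^{10}$, $\partial^6$ and $\partial^2$ have $160$, $24$ and $0$ fixed points. So there are $4$ cycles of length $6$, $16$ of length $10$, and $9756$ of length $30$.

The shape $ds_{5,2}=(7,5,3,2,1)$ has $M=18$ and $58344$ tableaux. Among the divisors $d>1$ of $18$, only $d=3$ gives fixed points, and it gives $60$. So there are $10$ cycles of length $6$ and $3238$ of length $18$.
\end{example}

\section{Some comments and questions}\label{sec:comments}

Together with the known results on rectangles and trapezoids, Theorem~\ref{thm:csp} gives a CSP polynomial in product form for each of the four families in the introduction. Hopkins' conjecture \cite{hopkins} also covers posets that are not shapes, notably the product of a chain with the three-element poset $V$. We do not treat those.

Problem~\ref{problem} is the first of three tasks proposed in \cite{pw}. The other two ask for a natural statistic on tableaux whose generating function is a CSP polynomial, and we have not found one. By Lemma~\ref{lem:wronski}, $X_\lambda(q)$ is the Hilbert series of $\C[Z^\circ]/(\phi_1,\ldots,\phi_M)$. A homogeneous basis of this algebra indexed naturally by tableaux would supply such a statistic.

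In the appendix, the points of $Z$ in case (S) appear as limits of pairs of spaces taken from the Grassmannians of the rectangles $n\times(n+1)$ and $k\times(k+1)$. Does this come from a combinatorial map, analogous to $\iota$, from $SYT(ds_{n,k})$ to the tableaux on the disjoint union of these two rectangles?

\appendix
\section{Proof of Lemma~\ref{lem:real}}

We first prove a reality theorem for spaces without logarithms, and then pass to a limit. The strategy of deducing reality from self-adjointness of Gaudin Hamiltonians is that of \cite{mtv1}, whose theorem gives the case $k=0$ below. The passage from rational to trigonometric Hamiltonians in Step~2 is a standard one; see for example \cite{ikr}.

Let $R_m$ be the span of $z^{-m},\ldots,z^m$. Fix $n\ge1$ and $k\ge0$, and put $N=n+k$ and $\ell=n(n+1)+k(k+1)$. Let $\mathcal Y$ be the variety of tuples $(\eta,x_1,x_2,z_1,\ldots,z_\ell)$ with
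\[ \eta\in\C,\qquad x_1\in\Gr(n,R_n),\qquad x_2\in\Gr(k,R_k), \]
such that the $z_a$ are distinct and nonzero, the sum $x=x_1+z^\eta x_2$ is direct, and
\begin{equation}\label{eq:wr}
\Wr(x)=z^{k\eta-\ell/2}\prod_{a=1}^\ell(z-z_a).
\end{equation}

\begin{prop}\label{prop:reality}
At any point of $\mathcal Y$ with $\eta\in\I\R$ and all $|z_a|=1$, the space $x$ is real.
\end{prop}

\begin{proof}
\emph{Step 1: numbers that determine $x$.}
Consider any point of $\mathcal Y$. Let $\mathcal D=\theta^N+b_1\theta^{N-1}+\cdots+b_N$ be the operator with kernel $x$. Each $b_j$ is a quotient by $\Wr(x)$ of a determinant that is a combination of powers $z^{k\eta+m}$ with $|m|\le\ell/2$. Both extreme powers occur in \eqref{eq:wr}. So the lowest exponents of $x_1$ are $-n,\ldots,-1$ and its highest are $1,\ldots,n$, and similarly for $x_2$ with $k$ in place of $n$.

It follows that $b_j$ is a rational function of $z$, regular at $0$ and $\infty$, with at most simple poles at the $z_a$. Its value at $z=0$ depends only on $\eta$. In the local coordinate $w=\log(z/z_a)$ we have $\theta=d/dw$. Write $b_j=r_j/w+d_j+O(w)$ there, and put $r_{N+1}=0$. Since $b_1=-\theta\Wr(x)/\Wr(x)$, we have $r_1=-1$.

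For $f\in x$, the coefficients of $w^{-1}$ and $w^0$ in $\mathcal Df=0$ give
\[ \sum_{j=1}^Nr_jf^{(N-j)}(0)=0,\qquad\sum_{j=1}^N(r_{j+1}+d_j)f^{(N-j)}(0)=0. \]
The root $z_a$ is simple, so the $(N-1)$-jets of $x$ there form a hyperplane. The two relations are therefore proportional:
\begin{equation}\label{eq:rec}
r_{j+1}+d_j=\kappa_ar_j\quad(1\le j\le N),\qquad\text{where }\kappa_a=-(r_2+d_1).
\end{equation}
Each $b_j$ is determined by its residues and its value at $0$. By \eqref{eq:rec} and induction on $j$, the space $x$ is determined by $\eta$, the $z_a$ and the $\kappa_a$.

\emph{Step 2: the $\kappa_a$ are eigenvalues.}
Split $\{1,\ldots,N\}$ into the blocks $\{1,\ldots,n\}$ and $\{n+1,\ldots,N\}$. On $(\C^N)^{\otimes\ell}$ define
\[ Q_a=\sum_{j>n}e_{jj}^{(a)},\qquad\tau_{ab}=\sum_{i\le n<j}e_{ji}^{(a)}e_{ij}^{(b)}, \]
\[ G_a=\eta Q_a+\frac12\sum_{b\ne a}\Bigl(\tau_{ba}-\tau_{ab}+\frac{z_a+z_b}{z_a-z_b}\,s_{ab}\Bigr). \]
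From here on $a$ and $b$ range over $1,\ldots,\ell$. We claim that
\begin{equation}\label{eq:det}
\det(G_a-\kappa_a)=0\quad\text{on }\mathcal Y.
\end{equation}
Forgetting the $z_a$ makes $\mathcal Y$ an unramified cover of a Zariski open subset of $\C\times\Gr(n,R_n)\times\Gr(k,R_k)$. So $\eta$ is nonconstant on each irreducible component of $\mathcal Y$. The determinant is a regular function on $\mathcal Y$. Hence it suffices to prove \eqref{eq:det} when $\eta=-g-n$ for all large integers $g$.

For such $\eta$, the space $z^{g+N}x=z^{g+N}x_1\oplus z^kx_2$ consists of polynomials. It satisfies the hypotheses of Fact~\ref{fact:mtv}, with
\[ \mu=(g^n,0^k),\qquad\nu=((g+n+1)^n,(k+1)^k). \]
Let $\beta_j$ and $v$ be as there. Using $z^m(d/dz)^m=\theta(\theta-1)\cdots(\theta-m+1)$ and conjugating by $z^{g+N}$, we find
\begin{align*}
b_1&=z\beta_1+N(g+N)-\tbinom N2,\\
b_2&=z^2\beta_2+\Bigl((N-1)(g+N)-\tbinom{N-1}2\Bigr)z\beta_1+\text{constant}.
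\end{align*}
Since $z/(z-z_a)=1/w+1/2+O(w)$, this gives
\[ r_2+d_1=z_a(\Res_{z_a}\beta_2+\CT_{z_a}\beta_1)+g+\tfrac12. \]
So Fact~\ref{fact:mtv} reads
\begin{equation}\label{eq:eigen}
\Bigl(s_{0a}+\sum_{b\ne a}\frac{z_a}{z_a-z_b}\,s_{ab}\Bigr)v=\bigl(\kappa_a+g+\tfrac12\bigr)v.
\end{equation}

Let $\operatorname{pr}:V(\mu)\otimes(\C^N)^{\otimes\ell}\to(\C^N)^{\otimes\ell}$ take the coefficient of the highest weight vector of $V(\mu)$, and put $u=\operatorname{pr}v$. Then $u\ne0$. Indeed, a component of $v$ of maximal weight in the factor $V(\mu)$ is killed by the raising operators of that factor.

Write $e_{ij}=\sum_be_{ij}^{(b)}$. Since $v$ is a highest weight vector,
\[ \operatorname{pr}(e_{ij}^{(0)}v)=-e_{ij}u\qquad(i<j). \]
Also $\operatorname{pr}\circ\,e_{ij}^{(0)}=0$ if $i>j$, or if $i<j$ lie in the same block, because $\mu$ is constant on blocks. Two identities follow. First,
\[ \operatorname{pr}(s_{0a}v)=\Bigl(g(1-Q_a)-\sum_{i\le n<j}e_{ji}^{(a)}e_{ij}\Bigr)u=\Bigl(g+\eta Q_a-\sum_{b\ne a}\tau_{ab}\Bigr)u. \]
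Second, $u$ is a highest weight vector for $\mathfrak{gl}_n\oplus\mathfrak{gl}_k$ of weight $((n+1)^n,(k+1)^k)$, so it spans a one-dimensional module. For a block $I$ and $i,j\in I$ we therefore have $e_{ij}u=\delta_{ij}(|I|+1)u$. Consequently
\[ \sum_{b\ne a}(s_{ab}-\tau_{ab}-\tau_{ba})u=\sum_I\sum_{i,j\in I}e_{ji}^{(a)}\bigl(e_{ij}-e_{ij}^{(a)}\bigr)u=u. \]
Apply $\operatorname{pr}$ to \eqref{eq:eigen}, write $\frac{z_a}{z_a-z_b}=\frac12+\frac12\frac{z_a+z_b}{z_a-z_b}$, and use these two identities. The result is $G_au=\kappa_au$, which proves \eqref{eq:det}.

\emph{Step 3: conclusion.}
Now let $\eta\in\I\R$ and all $|z_a|=1$. For the standard Hermitian product, $Q_a$ and $s_{ab}$ are self-adjoint and $\tau_{ab}^*=\tau_{ba}$. The numbers $(z_a+z_b)/(z_a-z_b)$ are purely imaginary. So $G_a$ is skew-Hermitian, and $\kappa_a\in\I\R$ by \eqref{eq:det}.

The conjugate space $\bar x=\bar x_1\oplus z^\eta\bar x_2$ gives a point of $\mathcal Y$ with the same $\eta$ and the same $z_a$. Conjugation changes the signs of $\theta$ and $w$. It therefore replaces $r_2$ and $d_1$ by $-\bar r_2$ and $-\bar d_1$, and $\kappa_a$ by $-\bar\kappa_a=\kappa_a$. By Step~1, $\bar x=x$.
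\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
In case (U), we have $x\subset R_k$, and $\Wr(x)$ has $k(k+1)$ distinct roots $\pm e^{\I t_a}$ on the unit circle. Apply Proposition~\ref{prop:reality} with $(k,0)$ in place of $(n,k)$.

In case (S) we have $\ell=2M$, and $x\in Z^\circ$ by Lemma~\ref{lem:wronski}. Take the basis of $x$ that projects onto the standard basis of $W_+$. Let $f_j$ project to $z^j$ for $1\le j\le n$, and let $\tilde f_j$ project to $z^j\log z$ for $1\le j\le k$.

The functions $f_1,\ldots,f_k$ span $y$, so they lie in $R_k$. By \eqref{eq:J}, the operator $J$ preserves $x$. Comparing projections gives $Jf_j=0$ and $J\tilde f_j=f_j$. Hence every $f_j$ lies in $R_n$, and
\[ \tilde f_j=f_j\log z+u_j, \]
where $u_j\in R_n$ involves no positive power of $z$.

Now let the coefficients of the nonpositive powers of $z$ vary freely in $f_1,\ldots,f_k\in R_k$ and in $f_{k+1},\ldots,f_n,u_1,\ldots,u_k\in R_n$. This gives $k(k+1)+n(n+1)=\ell$ parameters. With one more parameter $\eta$, consider the $N$ functions
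\begin{equation}\label{eq:deform}
f_j-\eta u_j\ \ (j\le k),\qquad f_j\ \ (k<j\le n),\qquad\frac{z^\eta-1}{\eta}f_j+u_j\ \ (j\le k).
\end{equation}
They are holomorphic in all the parameters, including at $\eta=0$, where the original coefficients give our basis of $x$. For $\eta\ne0$ they span $x_1+z^\eta x_2$, where $x_1\subset R_n$ is spanned by the first $n$ functions and $x_2\subset R_k$ by $f_1,\ldots,f_k$.

The Wronskian of \eqref{eq:deform} is thus $z^{k\eta-M}$ times a polynomial in $z$ of degree at most $\ell$. By continuity this also holds at $\eta=0$. Up to sign, the coefficient of $z^\ell$ is $\eta^{-k}$ times the Vandermonde determinant of $1,\ldots,n,1+\eta,\ldots,k+\eta$. It is nonzero at and near $\eta=0$.

Recording $\eta$ and the monic multiple of this polynomial gives a holomorphic map from an open subset of $\C^{\ell+1}$ to $\C^{\ell+1}$. At $\eta=0$, distinct parameters give distinct subspaces of $R_n\oplus R_k\log z$. So the fibre through $x$ is finite by Fact~\ref{fact:finite}, and the map is open near $x$ by Fact~\ref{fact:open}.

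The polynomial of $x$ is $\prod_a(z-e^{\I t_a})^2$. It is a limit of polynomials with simple roots on the unit circle. By openness, $x$ is a limit of spaces \eqref{eq:deform} that have such polynomials and have $\eta\in\I\R\setminus\{0\}$. These spaces are real by Proposition~\ref{prop:reality}. Their monic annihilating operators in $d/dt$ therefore have real coefficients on the real line, away from the poles. The same holds for the limiting operator, so $x$ is real.
\end{proof}

\end{document}
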